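\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title{Extension of plurisubharmonic functions by Perron's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coman, Guedj and Zeriahi proved that a plurisubharmonic (psh) function on a subvariety of a Stein manifold, lying below a continuous psh exhaustion $u$, has for each $c>1$ a global psh extension lying below $c\max\{u,0\}$. We give a short proof whose only tools are maxima of psh functions, convolution in a ball, and holomorphic equations for the subvariety.

The same argument extends $\omega$-psh functions from subvarieties of compact K\"ahler manifolds.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a closed analytic subvariety of a Stein manifold $M$. By definition, a plurisubharmonic (psh) function on $X$ has a psh extension near each point of $X$. Global extensions were constructed by Sadullaev \cite{Sa82} for smooth $X$, and by Col\c{t}oiu \cite{Col91} in general. Coman, Guedj and Zeriahi \cite{CGZ13} then showed that the growth of the extension can be controlled.

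The purpose of this note is to give an elementary proof of their theorem, in the following form:

\medskip

\noindent{\bf Theorem A.} {\em Let $M$ be a Stein manifold with a continuous psh exhaustion function $u$, and let $c>1$. If $X\subset M$ is an analytic subvariety and $\varphi$ is a psh function on $X$ with $\varphi<u$, then $\varphi$ is the restriction of a psh function $\psi$ on $M$ which satisfies $\psi<\max\{u,cu\}$ everywhere.}

\medskip

Since $\max\{u,cu\}\leq c\max\{u,0\}$, this contains \cite[Theorem A]{CGZ13}. Manifolds are assumed connected. The variety $X$ may be singular and reducible, and $\varphi$ may be identically $-\infty$ on some of its components, though not on all of them.

The only earlier proof that we know is the original one. It reduces to $M=\mathbb C^n$ by the embedding theorem and Siu's theorem on Stein neighborhoods. It then applies Col\c{t}oiu's theorem on traces of Runge domains to a sequence of Hartogs domains, and identifies the limit of the resulting extensions by integrating over the components of $X$.

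None of these steps is needed here. We first show, by Perron's method, that on a compact part of $X$ one can insert between $\varphi$ and any continuous strict majorant a function which is continuous and psh in an ambient neighborhood (Proposition \ref{P:insert}). We have no control on the neighborhood, but a gluing formula makes its size irrelevant (Proposition \ref{P:step}). Iterating this formula proves the theorem.

\medskip

The same two steps apply on a compact manifold:

\medskip

\noindent{\bf Theorem B.} {\em Let $(V,\omega)$ be a compact K\"ahler manifold, $X\subset V$ an analytic subvariety, and $a>0$. Every $\omega$-psh function $\varphi\not\equiv-\infty$ on $X$ has an $\omega$-psh extension $\psi$ to $V$ with $\max_V\psi<\max_X\varphi+a$.}

\medskip

This was deduced from Theorem A for Hodge forms in \cite{CGZ13}, and for classes in the real N\'eron--Severi space in \cite{CGZ22}. Ning, Pang, Sun, Wang and Zhou \cite{NPSWZ} recently solved the extension problem for submanifolds of compact Hermitian manifolds. A revised version of their preprint, whose proofs we have not examined, deals with reduced subspaces of compact K\"ahler manifolds. We therefore claim no novelty for the statement of Theorem B.

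Both of our steps have antecedents. The iterated gluing $\max\{w,v+\delta F\}$, where $F$ has poles on $X$, appears in the compact case in \cite[Sections 4 and 6]{NPSWZ}. There $w$ comes from a regularization theorem on the manifold $X$ and a smooth extension to a tubular neighborhood. Proposition \ref{P:insert} replaces both of these and is insensitive to singularities. Proposition \ref{P:step} adapts the gluing to noncompact $X$ by adding a small multiple of $u$ far out; the idea of paying a summable increase in slope at each step is taken from \cite{CGZ13}.

For continuous $\varphi$, Proposition \ref{P:insert} follows from Richberg's patching technique \cite{Ri68}. Related local-to-global results are due to Forn\ae ss and Narasimhan \cite{FN80} on Stein spaces, to Gamelin and Sibony \cite{GS80} for uniform algebras, and to Gauthier on compact sets (see \cite{HP}). Our proof of it is the bump construction familiar from Perron's method for viscosity solutions \cite[Section 4]{CIL92}; compare also Rosay's proof of Rossi's local maximum principle \cite{Ro06}.

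\medskip

Section \ref{S:A} contains the whole proof of Theorem A, and section \ref{S:B} treats the compact case.

\section{Proof of Theorem A}\label{S:A}

So that the first proposition serves for both theorems, we fix a smooth closed real $(1,1)$-form $\theta$ on a complex manifold, with smooth local potentials $q$, $dd^cq=\theta$. For Theorem A one takes $\theta=0$ and $q=0$.

A function $w$ on an open set is {\em $\theta$-psh} if locally $q+w$ is psh, the constant $-\infty$ being allowed. It is {\em strictly $\theta$-psh} if, in coordinates near each point, $q+w-\kappa\|z\|^2$ is psh for some $\kappa>0$. Both classes are stable under finite maxima. A function on an arbitrary subset is called (strictly) $\theta$-psh if it is locally the restriction of such a function. It is then upper semicontinuous (usc). Continuous functions are understood to be real valued.

We will use two elementary facts.

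\smallskip

\noindent{\em Dini's lemma.} Suppose that a family of usc functions $f_i$ on a compact set $K$ is directed downward, and that $\inf_if_i<0$ at each point. Then some $f_i$ is negative on all of $K$. Indeed, the sets $\{f_i<0\}$ form a directed open cover of $K$.

\smallskip

\noindent{\em Gluing.} Let $\Omega$ and $U$ be open sets. Let $v$ be defined on $\Omega$ and $w$ near $\overline U$, with $e^v$ and $e^w$ continuous. Put
$$v\vee_Uw=\begin{cases}\max\{v,w\}&\text{on }\Omega\cap U,\\ v&\text{on }\Omega\setminus U.\end{cases}$$
If $w<v$ on $\Omega\cap\partial U$, this function equals $v$ near $\Omega\cap\partial U$. It is then continuous wherever it is finite, and it is (strictly) $\theta$-psh if $v$ and $w$ are.

\begin{Proposition}\label{P:insert}
Let $E$ be a compact subset of a complex manifold which carries a continuous strictly $\theta$-psh function. Let $\varphi$ be strictly $\theta$-psh on $E$ and $g$ be continuous on $E$, with $\varphi<g$. Then there is a continuous strictly $\theta$-psh function $w$ on a neighborhood of $E$ such that $\varphi<w<g$ on $E$.
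\end{Proposition}

\begin{proof}
Let $\mathcal F$ be the family of continuous strictly $\theta$-psh functions $w$, each defined on its own open neighborhood of $E$, such that $w<g$ on $E$. It is stable under finite maxima. It is nonempty, since we can subtract a large constant from the function in the hypothesis. Hence
$$P=\sup\{w|_E:\,w\in\mathcal F\}$$
is finite and lower semicontinuous on $E$. By Dini's lemma for the functions $\varphi-w$, it suffices to prove that $\varphi<P$.

Suppose not. Then the usc function $\varphi-P$ attains a maximum $t\geq0$ at some point $p\in E$. Choose a coordinate ball $\{\|z\|<2\}$ centered at $p$ on which $\theta=dd^cq$ and $\varphi$ is the restriction of a function $\Phi$, with $q+\Phi-\kappa\|z\|^2$ psh for some $\kappa>0$. Let $B=\{\|z\|<1\}$. Fix $0<\eta<\kappa/2$ such that $\varphi+\eta<g$ on $E$, and set
$$h=\Phi-t+\eta\,(1-2\|z\|^2).$$
This function is strictly $\theta$-psh. As $t\geq0$ and $\varphi-t\leq P$, with equality at $p$, we have
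$$h<g\ \text{ on }E\cap\overline B,\qquad h<P\ \text{ on }E\cap\partial B,\qquad h(p)>P(p).$$

If $\chi_r$ are the standard radial mollifiers, the functions $h_r=(q+h)*\chi_r-q$ are smooth and strictly $\theta$-psh near $\overline B$, and they decrease to $h$ as $r\searrow0$. Dini's lemma, applied to the families $\{h_r-g\}_r$ and $\{h_r-w\}_{r,w}$, gives $r>0$ and $w\in\mathcal F$ such that
$$h_r<g\ \text{ on }E\cap\overline B,\qquad h_r<w\ \text{ on }E\cap\partial B.$$
Remove from the domain of $w$ the points of $\partial B$ at which $h_r\geq w$. They form a relatively closed set disjoint from $E$, so what remains is an open neighborhood of $E$. By gluing, $w\vee_Bh_r$ now belongs to $\mathcal F$. But its value at $p$ is at least $h(p)>P(p)$, contrary to the definition of $P$.
\end{proof}

In the rest of this section $M,X,\varphi,u$ are as in Theorem A. The Stein hypothesis is used in two ways. First, $M$ carries a smooth strictly psh function $\rho\geq0$. Second, for each compact $K\subset M$ there are finitely many holomorphic functions on $M$ which vanish on $X$ and have no common zero in $K\setminus X$. This is Cartan's Theorem A for the coherent ideal sheaf of $X$ (see \cite{GR79}).

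The next proposition pushes a psh majorant of $\varphi$ down along $X$, at the cost of a small increase in its growth.

\begin{Proposition}\label{P:step}
Let $v$ be continuous and psh on $M$, and $g$ be continuous on $X$, with $\varphi<\min\{v,g\}$ on $X$. Let $\varepsilon>0$, $m\in\mathbb R$ and $\ell=\varepsilon(u-m)$. There is a continuous psh function $v'$ on $M$ such that

(i) $v'<v$ on $\{u<m\}$, and $v'=v+\ell$ on $\{u\geq m\}$;

(ii) $\varphi<v'\leq\max\{g,v+\ell\}$ on $X$.
\end{Proposition}

\begin{proof}
The sets $K=\{u\leq m\}$ and $E=X\cap K$ are compact. For small $s>0$ we have $\varphi+s\rho<\min\{v,g\}$ on $E$. Proposition \ref{P:insert}, applied to $\varphi+s\rho$, gives a continuous psh function $w$ near $E$ with
$$\varphi<w<\min\{v,g\}\ \text{ on }E.$$
Choose an open set $U\supset E$, relatively compact in the domain of $w$, such that $w<v$ on $\overline U$. (If $E$ is empty, take $U=\emptyset$.)

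Let $F=\log\sum|f_i|^2$, where the finitely many $f_i\in\mathcal O(M)$ vanish on $X$, have no common zero in $K\setminus X$, and are scaled so that $F<0$ on $K$. For $\delta>0$ set
$$G_\delta=\begin{cases}\max\{\ell,\delta F\}&\text{on }\{u<m\},\\ \ell&\text{on }\{u\geq m\}.\end{cases}$$
Since $\delta F<0=\ell$ on $\{u=m\}$, gluing shows that $G_\delta$ is continuous and psh on $M$. As $\delta\searrow0$, it increases to $\max\{\ell,0\}$ at each point outside $E$, in particular on $\partial U$. By Dini's lemma we can fix $\delta$ such that $w<v+G_\delta$ on $\partial U$. Then
$$v'=(v+G_\delta)\vee_Uw$$
is continuous and psh on $M$.

We have $G_\delta<0$ on $\{u<m\}$ and $G_\delta=\ell\geq0$ on $\{u\geq m\}$. As $w<v$ on $U$, this gives (i). Moreover $v'=\max\{v+\ell,w\}$ on $E$, while $v'=v+\ell\geq v>\varphi$ on $X\setminus E$. This gives (ii).
\end{proof}

\noindent{\em Proof of Theorem A.} Being usc, $\varphi$ is the pointwise limit on $X$ of continuous functions $g_j>\varphi$. Let $\varepsilon_j=2^{-j}(c-1)$ for $j\geq1$. Starting from $v_0=u$, we construct continuous psh functions $v_j$ on $M$ with $v_j>\varphi$ on $X$. Given $v_{j-1}$, choose $m_j>j$ so large that
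$$v_{j-1}+\varepsilon_j(u-m_j)\leq g_j\ \text{ on the compact set }X\cap\{u\leq j\}.$$
Let $v_j$ be the function which Proposition \ref{P:step} associates to $v_{j-1},g_j,\varepsilon_j,m_j$. Then
\begin{align}
v_j&<v_{j-1}&&\text{on }\{u\leq j\},\label{e:1}\\
\varphi<v_j&\leq g_j&&\text{on }X\cap\{u\leq j\},\label{e:2}\\
v_j&\leq v_{j-1}+\varepsilon_j\max\{u-1,0\}&&\text{on }M.\label{e:3}
\end{align}
By \eqref{e:1} the sequence is eventually decreasing on each compact set, so $\psi=\lim v_j$ is psh on $M$. By \eqref{e:2}, $\psi=\varphi$ on $X$; in particular $\psi\not\equiv-\infty$. On $\{u\leq1\}$ we have $\psi<u$ by \eqref{e:1}. On $\{u>1\}$, summing \eqref{e:3} gives $\psi\leq u+(c-1)(u-1)<cu$. \qed

\medskip

The loss $\sum\varepsilon_j=c-1$ cannot be avoided. As shown in \cite[Section 3]{CGZ13}, a psh function of logarithmic growth on two parallel lines in $\mathbb C^2$ need not have an extension with the same growth.

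\section{Extension of $\omega$-psh functions}\label{S:B}

Let $(V,\omega)$ be a compact K\"ahler manifold and $X\subset V$ an analytic subvariety. We may assume that $X\neq V$, and we now take $\theta=\omega$. The constants are strictly $\omega$-psh, so Proposition \ref{P:insert} applies with $E=X$.

\subsection{A function with poles on $X$}
We need a substitute for $\log\sum|f_i|^2$. It is provided by a standard lemma (see \cite[Lemma 2.1]{DP04}), whose proof we recall.

\begin{Lemma}\label{L:poles}
There is an $\omega$-psh function $F<0$ on $V$ such that $e^F$ is continuous and $\{F=-\infty\}=X$.
\end{Lemma}

\begin{proof}
Choose finitely many open sets $W_i\Subset U_i$, with the $W_i$ covering $V$, and tuples $f_i$ of holomorphic functions which generate the ideal sheaf of $X$ near $\overline U_i$. There is $A>0$ such that $\|f_i\|\leq e^A\|f_k\|$ on $\overline U_i\cap\overline U_k$ for all $i,k$. Take $\tau_i\in\mathcal C^\infty_c(U_i)$ equal to $A$ on $W_i$, and set
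$$F(z)=\max\{\log\|f_i(z)\|+\tau_i(z):\ i\text{ such that }z\in U_i\}.$$
Near a point of $\partial U_i\cap W_k$ the $i$-th term is at most the $k$-th, so it can be omitted. Hence $F$ is locally the maximum of a fixed set of terms. It follows that $e^F$ is continuous with zero set $X$, and that $F$ is $C\omega$-psh for any $C>0$ with $dd^c\tau_i\geq-C\omega$ for all $i$. It remains to divide $F$ by $C$ and subtract a constant.
\end{proof}

\subsection{Proof of Theorem B}
Normalize $\varphi$ so that $\max_X\varphi=-a$, and choose continuous functions $g_j>\varphi$ which converge to $\varphi$ pointwise on $X$. Starting from $v_0=0$, we construct continuous strictly $\omega$-psh functions $v_j$ on $V$ such that
\begin{equation}\label{e:4}
v_j<v_{j-1}\ \text{ on }V,\qquad\varphi<v_j<g_j\ \text{ on }X,\qquad j\geq1.
\end{equation}

Suppose that $v=v_{j-1}$ is given. For $0<s<1$ the functions $(1-s)\varphi$ are strictly $\omega$-psh on $X$, and they decrease to $\varphi$ as $s\searrow0$. By Dini's lemma one of them is less than $\min\{v,g_j\}$ on $X$. Proposition \ref{P:insert} then gives a continuous strictly $\omega$-psh function $w$ near $X$ with
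$$\varphi<w<\min\{v,g_j\}\ \text{ on }X.$$
Choose an open set $U\supset X$, relatively compact in the domain of $w$, such that $w<v$ on $\overline U$.

Since $V$ is compact, $v$ is $(1-\kappa)\omega$-psh for some $\kappa>0$. The function $F$ of Lemma \ref{L:poles} is bounded on $\partial U$. So for small $\delta\in(0,\kappa)$ the function $v+\delta F$ is strictly $\omega$-psh on $V$ and exceeds $w$ on $\partial U$. By gluing,
$$v_j=(v+\delta F)\vee_Uw$$
is continuous and strictly $\omega$-psh on $V$. It is less than $v$ everywhere and equals $w$ on $X$, which proves \eqref{e:4}.

The decreasing limit $\psi=\lim v_j$ is $\omega$-psh on $V$ and equals $\varphi$ on $X$. Finally, $\max_V\psi\leq\max_Vv_1<0=\max_X\varphi+a$. \qed

\end{document}
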